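\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ip}{\lrcorner\,}

\begin{document}

\title[From bi-Hermitian to Poisson]{From bi-Hermitian deformations to holomorphic Poisson structures in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact K\"ahler manifold with numerically semiample canonical bundle has a bi-Hermitian deformation if and only if it has a non-zero holomorphic Poisson structure. No condition is imposed on the torsion of the metrics. We also show that on a projective manifold of general type the complex structure is isolated among the orthogonal complex structures of every Hermitian metric.
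\end{abstract}

\maketitle

\section{Introduction}

Let $X=(M,J)$ be a compact connected complex manifold of dimension $n\ge2$. A \emph{bi-Hermitian} structure on $X$ is a triple $(g,J_+,J_-)$, where $J_+=J$, $J_-$ is a second integrable complex structure with the same orientation, and the Riemannian metric $g$ is Hermitian for both. It is trivial if $J_-\equiv\pm J_+$. The problem of deciding which manifolds carry a non-trivial one goes back to Salamon~\cite{Sal} and Pontecorvo~\cite{Pon}.

For surfaces, the problem is governed by holomorphic Poisson geometry. Apostolov, Gauduchon and Grantcharov~\cite{AGG} showed that
\begin{equation}\label{Q}
Q=[J_+,J_-]\,g^{-1}
\end{equation}
is the real part of a holomorphic bivector, twisted by a flat line bundle which is trivial when $X$ is K\"ahler. In particular, a K\"ahler surface with a non-trivial bi-Hermitian structure has Kodaira dimension $\kappa\le0$. In the opposite direction, Hitchin~\cite{Hit2}, Gualtieri~\cite{Gual} and Goto~\cite{Goto1,Goto2} used Poisson structures to deform K\"ahler metrics to bi-Hermitian ones. Apostolov, Bailey and Dloussky~\cite{ABD} did the same for locally conformally K\"ahler surfaces, and conjectured a converse to their construction.

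\vspace{0.2cm}
We study the converse problem in higher dimension: \emph{must a bi-Hermitian deformation be accompanied by a Poisson structure?} The answer is yes for generalized K\"ahler structures, that is, when the fundamental forms satisfy $d^c_+F_+=-d^c_-F_-$ and this $3$-form is closed. In that case $Q$ is the real part of a holomorphic Poisson structure~\cite{Hit1}. On a compact surface this torsion condition always holds locally, after a conformal change (see \cite{ABD}). For $n\ge3$ it is a genuine restriction, and without it $Q$ need not be holomorphic. Section~\ref{examples} describes bi-Hermitian deformations of a torus which depend on arbitrary functions and are not generalized K\"ahler for any metric.

The results known to us without a torsion condition mostly concern special metrics, such as the flat ones \cite{BSV,WYZ}; see also \cite{Khan} on the space of orthogonal complex structures of a fixed metric. The closest to our question is Verbitsky's theorem~\cite{Ver} that a compact K\"ahler manifold whose complex structure belongs to a hypercomplex structure is holomorphically symplectic.

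\vspace{0.2cm}
By a \emph{bi-Hermitian deformation} of $X$ we mean a sequence of bi-Hermitian structures $(g_k,J,J_k)$ with $J_k\not\equiv J$, such that $J_k\to J$ in $C^0$ and $g_k$ converges in $C^1$ to a smooth metric $g$. The infinitesimal version of this notion is the space
$$\cZ_g=\{\varphi\in\Omega^{0,1}(X,T_X)\ :\ \db\varphi=0,\ \ g(\varphi\,\cdot,\cdot)\text{ is skew-symmetric}\}.$$
A bi-Hermitian deformation forces $\cZ_g\neq0$ (Lemma~\ref{limit}). We call the canonical bundle $K_X$ \emph{numerically semiample} if its real Chern class is that of a semiample $\mathbb Q$-line bundle. According to the recent preprint \cite{OAI}, on a compact K\"ahler manifold this holds whenever $K_X$ is nef. Our proofs do not use that result.

\begin{thm}\label{main}
Let $X$ be a compact K\"ahler manifold with $K_X$ numerically semiample. For every Hermitian metric $g$ on $X$,
$$\dim\cZ_g\le\dim H^0(X,\Lambda^2T_X),$$
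with equality if $g$ is K\"ahler. Moreover, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $X$ has a bi-Hermitian deformation;
\item[\rm(ii)] $X$ has a non-zero holomorphic Poisson structure;
\item[\rm(iii)] $J$ belongs to a non-constant smooth family of complex structures which are all K\"ahler for one fixed Riemannian metric.
\end{enumerate}
\end{thm}

Thus, on these manifolds, bi-Hermitian deformations exist exactly when generalized K\"ahler ones do. Without minimality we have the following bound.

\begin{thm}\label{iitaka}
Let $X$ be a compact K\"ahler manifold with $\kappa(X)\ge0$, and let $F$ be a general fibre of a smooth model of its Iitaka fibration. Then $\dim\cZ_g\le h^{2,0}(F)$ for every Hermitian metric $g$. If $X$ has a bi-Hermitian deformation, then some holomorphic $2$-form on $X$ is non-zero on $F$, and in particular
$$\kappa(X)\le n-2.$$
\end{thm}

This bound on $\kappa$ is sharp for every $n$. The theorem shows that if $X$ is of general type, or is a Calabi--Yau manifold with $h^{2,0}=0$, then $J$ is isolated among the orthogonal complex structures of \emph{every} Hermitian metric. When $X$ has a holomorphic $n$-form we can go further, and allow arbitrary metrics and arbitrary isotopies.

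\begin{thm}\label{open}
Let $X$ be a compact K\"ahler manifold with $H^0(X,K_X)\ne0$. Suppose that $K_X$ is ample or that $h^{2,0}(X)=0$. Then $J$ has a $C^\infty$-open neighbourhood $\mathcal U$ in the space of complex structures on $M$, invariant under all diffeomorphisms isotopic to the identity, such that no metric is Hermitian both for $J$ and for another element of $\mathcal U$.
\end{thm}

This applies, for instance, to all smooth hypersurfaces of degree at least $n+2$ in $\mathbb{CP}^{n+1}$, $n\ge3$.

\vspace{0.2cm}
The proofs do not use the tensor \eqref{Q}. Instead we observe that skew-symmetry of $\varphi$ for \emph{any} metric gives a sign to $\tr(\varphi\bar\varphi)$, a quantity which involves no metric. Its integral is the Hodge--Riemann form, as in the formula of Tian~\cite{Tian} and Todorov~\cite{Tod} for the Weil--Petersson metric, and the sign is opposite to the one for primitive classes. We exploit this on cyclic covers, and conclude with arguments due to Enoki~\cite{Enoki} and Bogomolov~\cite{Bog}.

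These results fall short of a classification of bi-Hermitian manifolds. They do not cover uniruled manifolds or the conjecture of \cite{ABD}, and for structures far from the trivial one we have only the partial results of Section~\ref{global}.

\section{Preliminaries}

Write $T=T^{1,0}X$, and regard $\varphi\in\Omega^{0,1}(X,T)$ as a map $\bar T\to T$. An almost complex structure $J'$ close to $J$ is described by such a form, through
$$T^{0,1}_{J'}=\{Z+\varphi Z\ :\ Z\in\bar T\}.$$
It is integrable if and only if $\db\varphi+\frac12[\varphi,\varphi]=0$. It is orthogonal for a $J$-Hermitian metric $g$, extended complex bilinearly, if and only if $g(\varphi Z,W)+g(Z,\varphi W)=0$ for all $Z,W\in\bar T$. We then say that $\varphi$ is \emph{$g$-skew}. In a unitary frame a $g$-skew form is a skew-symmetric matrix, so the endomorphism $\varphi\bar\varphi$ of $T$ satisfies
\begin{equation}\label{sign}
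\tr(\varphi\bar\varphi)=-|\varphi|_g^2 .
\end{equation}

\begin{lem}\label{limit}
If $(g_k,J,J_k)$ is a bi-Hermitian deformation and $g=\lim g_k$, then $\cZ_g\ne0$.
\end{lem}

\begin{proof}
The symbol of $\db$ at a real covector $\zeta\neq0$ is $\varphi\mapsto\zeta^{0,1}\wedge\varphi$. Its kernel consists of forms of rank at most one. A $g$-skew form has even rank, so $\db$ has injective symbol on $g$-skew forms $\psi$, and
$$\|\psi\|_{W^{1,2}}\le C\big(\|\db\psi\|_{L^2}+\|\psi\|_{L^2}\big).$$
Let $\varphi_k\ne0$ describe $J_k$, and let $\psi_k$ be its $g$-skew part. As $\varphi_k$ is $g_k$-skew and $g_k\to g$ in $C^1$, we have $\|\varphi_k-\psi_k\|_{W^{1,2}}=o(\|\varphi_k\|_{W^{1,2}})$. Integrability gives
$$\|\db\varphi_k\|_{L^2}\le C\|\varphi_k\|_{C^0}\|\varphi_k\|_{W^{1,2}}=o(\|\varphi_k\|_{W^{1,2}}).$$
Hence $\|\varphi_k\|_{W^{1,2}}\le C'\|\varphi_k\|_{L^2}$ for large $k$. By Rellich's theorem a subsequence of $\varphi_k/\|\varphi_k\|_{L^2}$ converges in $L^2$. The limit is non-zero, $g$-skew and weakly $\db$-closed, hence smooth by ellipticity.
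\end{proof}

Let $\varphi\ip$ be the derivation of the algebra of forms which sends $dz^j$ to $dz^j\circ\varphi$ and kills functions and $(0,1)$-forms. It commutes with $\db$ when $\db\varphi=0$. If $\Omega$ has type $(n,0)$ and $\omega$ has type $(1,1)$, then $u=\varphi\ip\Omega$ satisfies
\begin{equation}\label{pointwise}
u\wedge\bar u=-\tr(\varphi\bar\varphi)\,\Omega\wedge\bar\Omega,
\qquad
\omega\wedge u=-(\varphi\ip\omega)\wedge\Omega .
\end{equation}
For the first identity, put $\Omega_\tau=\bigwedge_j(dz^j+\tau\,dz^j\circ\varphi)$ and take the coefficient of $|\tau|^2$ in $\Omega_\tau\wedge\bar\Omega_\tau=\det(1-|\tau|^2\varphi\bar\varphi)\,\Omega_0\wedge\bar\Omega_0$. For the second, apply $\varphi\ip$ to $\omega\wedge\Omega=0$.

\vspace{0.2cm}
For $n$-forms on a compact complex $n$-fold, possibly with values in a unitary flat line bundle, we use the Hermitian form
$$h(a,b)=i^{n^2}\int a\wedge\bar b .$$
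It is positive definite on forms of type $(n,0)$. We need the following version of the Hodge index theorem, in which $u$ is not assumed to be $d$-closed.

\begin{lem}\label{index}
Let $N$ be a compact K\"ahler $n$-fold and $P$ a unitary flat line bundle on $N$. Let $\omega\ge0$ be a smooth closed $(1,1)$-form which is positive on a dense open set, and let $u$ be a $\db$-closed $P$-valued $(n-1,1)$-form. If $h(u,\omega\wedge\xi)=0$ for all $\xi\in H^0(N,\Omega^{n-2}_N\otimes P)$, then $h(u,u)\le0$.
\end{lem}

\begin{proof}
Write $u=u_0+\db v$, with $u_0$ harmonic for some K\"ahler metric, hence closed. By Stokes' theorem, $\db v$ is $h$-orthogonal to all closed $(n-1,1)$-forms, and
$$h(\db v,\db v)=h(dv,dv)-h(\partial v,\partial v)=-h(\partial v,\partial v)\le0 .$$
It therefore suffices to treat $u_0$. By the Lefschetz decomposition and the Hodge--Riemann relations, $h$ is non-degenerate on $H^{n-1,1}(N,P)$ and its positive index is $\dim H^{n-2,0}(N,P)$. A holomorphic form $\xi\ne0$ is closed, and
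$$h(\omega\wedge\xi,\omega\wedge\xi)=i^{(n-2)^2}\int_N\xi\wedge\bar\xi\wedge\omega^2>0 .$$
The classes $[\omega\wedge\xi]$ thus form a positive definite subspace of maximal dimension. Its orthogonal complement is negative definite and contains $[u_0]$.
\end{proof}

Now let $(X,\omega)$ be compact K\"ahler, $P$ a unitary flat line bundle on $X$, and $s$ a non-zero holomorphic section of $(K_X\otimes P)^m$. Let $N$ be a projective resolution of the hypersurface $\{t^m=s\}$ in the total space of $K_X\otimes P$, and let $\pi\colon N\to X$ be the projection. As $\pi$ is projective, $N$ is a compact K\"ahler manifold, possibly disconnected. It carries the tautological $\pi^*P$-valued holomorphic $n$-form $\Omega=s^{1/m}$. In local coordinates and a flat frame of $P$, we have $\Omega=t\,\pi^*dz$, where $dz=dz^1\wedge\dots\wedge dz^n$.

\begin{prop}\label{key}
Let $g$ be any Hermitian metric on $X$, and let $0\ne\varphi\in\cZ_g$. Then there is $\xi\in H^0(N,\Omega_N^{n-2}\otimes\pi^*P)$ such that
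\begin{equation}\label{pairing}
\int_N\pi^*(\varphi\ip\omega)\wedge\Omega\wedge\bar\xi\ne0 .
\end{equation}
In particular, $\pi^*(\varphi\ip\omega)\wedge\Omega$ is not $\db$-exact.
\end{prop}

\begin{proof}
The form $\varphi$ need not lift smoothly to $N$. However, the local expression $u=t\,\pi^*(\varphi\ip dz)$ defines a smooth $\db$-closed $\pi^*P$-valued form on all of $N$. By \eqref{sign} and \eqref{pointwise},
$$h(u,u)=\int_N\pi^*|\varphi|_g^2\;i^{n^2}\Omega\wedge\bar\Omega>0 .$$
Lemma~\ref{index}, applied with $\pi^*\omega$, gives $\xi$ with $h(u,\pi^*\omega\wedge\xi)\ne0$. By the second identity in \eqref{pointwise} this is \eqref{pairing}. The last assertion follows because $\xi$ is closed.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{iitaka}}

Fix a K\"ahler form $\omega$ on $X$; it need not be related to $g$. Both proofs study the linear map
$$\cZ_g\longrightarrow H^2(X,\cO_X),\qquad\varphi\longmapsto[\varphi\ip\omega].$$

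\begin{proof}[Proof of Theorem~\ref{main}]
The group $\mathrm{Pic}^0(X)$ is divisible and consists of unitary flat bundles. We can therefore choose a unitary flat $P$ and an integer $m\ge2$ such that $A=(K_X\otimes P)^m$ is globally generated. Then $K_X$ has a smooth metric with curvature form $\Theta\ge0$. Put $L=A\otimes K_X^{-1}$. The curvatures of $L$ and $L\otimes A$ are $(m-1)\Theta$ and $(2m-1)\Theta$.

We first construct a linear map $H^2(X,\cO_X)\to H^0(X,\Lambda^2T_X)$, by the method of Enoki~\cite{Enoki}. Let $\alpha$ be an $(n,2)$-form with values in a line bundle of curvature $c\,\Theta$, $c>0$. The Bochner--Kodaira--Nakano identity reads
$$\|\db\alpha\|^2+\|\db^*\alpha\|^2=\|\db(*\alpha)\|^2+c\int_X\langle\Theta\wedge\Lambda\alpha,\alpha\rangle\frac{\omega^n}{n!},$$
where $*$ is the complex linear Hodge operator of $\omega$, and the last integrand is non-negative. So $\alpha$ is harmonic if and only if the $(n-2,0)$-form $*\alpha$ is holomorphic and $\langle\Theta\wedge\Lambda\alpha,\alpha\rangle\equiv0$. Both conditions are preserved when $\alpha$ is multiplied by a holomorphic section of $A$.

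Let $a\in H^2(X,\cO_X)$. For $s\in H^0(X,A)$, let $\alpha_s$ be the harmonic representative of $sa\in H^2(X,K_X\otimes L)$. For two sections $s,s'$, the forms $s'\alpha_s$ and $s\alpha_{s'}$ are harmonic and represent the same class $ss'a$, so they are equal. As $A$ is globally generated, the quotients $(*\alpha_s)/s$ patch together to a holomorphic section
$$\sigma_a\in H^0(X,\Omega_X^{n-2}\otimes K_X^{-1})=H^0(X,\Lambda^2T_X).$$
It depends linearly on $a$, and $\sigma_a=0$ implies $sa=0$ for every $s$.

Now let $a=[\varphi\ip\omega]$ with $\varphi\in\cZ_g$, and suppose that $\sigma_a=0$. Choose $s$ with smooth (possibly empty) divisor. The hypersurface $\{t^m=s\}$ is then smooth, and we take it as $N$. Near a branch point we may assume $t^m=z^1$, so that
$$\Omega=m\,t^m\,dt\wedge dz^2\wedge\dots\wedge dz^n .$$
Hence $\Omega/\pi^*s$ is holomorphic on $N$. As $sa=0$, we have $s\cdot(\varphi\ip\omega)=\db w$ for a smooth $A$-valued $(0,1)$-form $w$. Then
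$$\pi^*(\varphi\ip\omega)\wedge\Omega=\db\big(\pi^*w\wedge\Omega/\pi^*s\big),$$
and $\varphi=0$ by Proposition~\ref{key}. Thus $\varphi\mapsto\sigma_a$ embeds $\cZ_g$ in $H^0(X,\Lambda^2T_X)$.

If $g$ is K\"ahler, then for each holomorphic bivector $\sigma$ the form
\begin{equation}\label{sigmaomega}
\varphi_\sigma=\sigma^{jk}g_{k\bar l}\;d\bar z^l\otimes\partial_j
\end{equation}
is $g$-skew and $\db$-closed. This gives the opposite inequality of dimensions.

It remains to prove the equivalences. By Yau's theorem~\cite{Yau} there is a K\"ahler metric $g_0$ with Ricci form $-\Theta\le0$. By Bochner's argument every holomorphic bivector is $g_0$-parallel, hence Poisson. Together with Lemma~\ref{limit} and the embedding above, this shows that (i) implies (ii). Given $\sigma\ne0$, the form \eqref{sigmaomega} built from $g_0$ is parallel and $g_0$-skew. The forms $\tau\varphi_\sigma$, for small $\tau\in\mathbb C$, define $g_0$-orthogonal parallel complex structures, so (ii) implies (iii). Finally, (iii) clearly implies (i).
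\end{proof}

\begin{proof}[Proof of Theorem~\ref{iitaka}]
Let $\varphi\in\cZ_g$, and write $[\varphi\ip\omega]=[\bar\eta]$ with $\eta$ a holomorphic $2$-form. In view of Lemma~\ref{limit}, it suffices to show that $\eta|_F=0$ implies $\varphi=0$. We use Proposition~\ref{key} with $P$ trivial. If $\kappa(X)=0$, then $F$ is bimeromorphic to $X$, so $\eta=0$ and the proposition applies directly. We assume from now on that $\kappa(X)\ge1$.

Choose $m\ge2$ such that $|mK_X|$ defines the Iitaka fibration. Take a projective modification $X'\to X$ with $X'$ smooth, on which the fixed part $E$ of $|mK_{X'}|$ has simple normal crossing support and the moving part is free. Let $f\colon X'\to Y$ be the resulting fibration. The de Rham class of $\eta$ on the smooth fibres of $f$ is locally constant. As these fibres are K\"ahler and $\eta|_F=0$, the form $\eta$ vanishes on every general fibre.

Let $s\in H^0(X,K_X^m)$ be general. Its divisor on $X'$ is $\Delta+E$, where $\Delta$ is smooth and reduced, has no component in common with $E$, and $\Delta\cup E$ has simple normal crossings. Form $N$ and $\Omega$ from $s$. The group $\mathbb Z/m$ acts bimeromorphically on $N$, hence on its holomorphic forms. The integral in \eqref{pairing} equals
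\begin{equation}\label{etaxi}
\int_N\Omega\wedge\overline{\pi^*\eta\wedge\xi}\,,
\end{equation}
and it vanishes when $\xi$ is an eigenform whose character differs from that of $\Omega$. So let $\xi$ have the same character as $\Omega$. We claim that
\begin{equation}\label{claim}
d(s'/s)\wedge\xi=0\qquad\text{for all non-zero }s'\in H^0(X,K_X^m).
\end{equation}
The proof follows Bogomolov's covering argument~\cite{Bog}.

Regard $\xi$ as a multivalued form on $X'\setminus(\Delta\cup E)$, with the monodromy of $s^{1/m}$. Take local coordinates in which $\Delta+E$ is the divisor of $z_1^{d_1}\cdots z_r^{d_r}$, and let $c_i\in[0,1)$ be the fractional part of $d_i/m$. Then
$$\xi=z_1^{c_1}\cdots z_r^{c_r}\,\lambda$$
with $\lambda$ single-valued. At a general point of $\{z_i=0\}$, the form $\xi$ becomes holomorphic after the substitution $z_i=w^m$. Its coefficients in the frame built from $dz_i/z_i=m\,dw/w$ and the other $dz_j$ are therefore series in non-negative powers of $z_i$, with exponents in $c_i+\mathbb Z$. So $\lambda$ has at most logarithmic poles there. By Hartogs' theorem, $\lambda$ is a section of $\Omega^{n-2}_{X'}(\log(\Delta\cup E))$.

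Along $\Delta$ the exponent $c_i$ is $1/m$, while $s'/s$ has at most a simple pole along $\Delta$ and no other pole. Hence $\xi'=(s'/s)^{1/m}\xi$ is locally the product of $\lambda$ with an $m$-th root of a holomorphic function. Choose a compact K\"ahler manifold, generically finite over both $X'$ and $N$, on which $(s'/s)^{1/m}$ is single-valued and the preimage of $\Delta\cup E$ has simple normal crossings. On it, $\xi$ and $\xi'$ are logarithmic forms. Logarithmic forms on a compact K\"ahler manifold are closed \cite{Del,Nog}, and $d\xi=d\xi'=0$ gives \eqref{claim}.

At a general point, the differentials $d(s'/s)$ span the conormal space of the fibre of $f$. As $\eta$ vanishes on the fibres, it lies in the ideal which they generate. By \eqref{claim}, $\pi^*\eta\wedge\xi=0$. Thus \eqref{etaxi} vanishes for all $\xi$, and $\varphi=0$ by Proposition~\ref{key}.
\end{proof}

\section{Towards a global statement}\label{global}

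The sign \eqref{sign} has a simple non-linear counterpart. For surfaces it is the familiar fact that holomorphic $2$-forms are self-dual for every Hermitian metric.

\begin{prop}\label{definite}
Let $(g,J_+,J_-)$ be a bi-Hermitian structure on $M$ with $J_+\not\equiv J_-$, and let $K_\pm$ be the two canonical bundles. Then $H^0(K_+)\oplus H^0(K_-)$ embeds in $H^n(M,\mathbb C)$, and $h$ is positive definite on its image.
\end{prop}

\begin{proof}
An $(n,0)$-form $\Omega$ for any positively oriented $g$-orthogonal complex structure satisfies $*_g\bar\Omega=i^{n^2}\bar\Omega$. For $\Omega_\pm\in H^0(K_\pm)$, the closed form $a=\Omega_+-\Omega_-$ therefore has $h(a,a)=\|a\|_{L^2}^2$. If this vanishes, then $\Omega_+=\Omega_-$. An $(n,0)$-form determines the complex structure wherever it is non-zero. So if $\Omega_+\not\equiv0$, then $J_+=J_-$ on a dense set, which is excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{open}]
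Let $(J_b)_{b\in B}$ be the Kuranishi family of $X$, with $B$ reduced and $J_0=J$. After shrinking $B$, all $J_b$ are of K\"ahler type. Under either hypothesis, some K\"ahler class $[\omega]$ of $X$ has type $(1,1)$ for every $J_b$. Let $F^p_b\subset H^n(M,\mathbb C)$ be the Hodge filtration, and fix $0\ne a_0\in F^n_0$. For $b$ near $0$, the $h$-orthogonal projection $F^n_b\to F^n_0$ is an isomorphism. So there is a unique class
$$a(b)=a_0+v(b)\in F^n_b\qquad\text{with }v(b)\perp F^n_0 .$$

We claim that $h(v(b),v(b))\le0$ for all $b$ near $0$. By resolving $B$ and using the compactness of the fibre over $0$, we may assume for this purpose that $B$ is smooth. Then $v$ is holomorphic and $v(0)=0$. Suppose that the claim fails. The curve selection lemma gives a real analytic arc $b(\tau)$ with $b(0)=0$, along which $h(v,v)>0$ for $\tau>0$. Extend the arc to a holomorphic disc and write
$$v(b(\tau))=\tau^kv_0+O(\tau^{k+1}),\qquad k\ge1,\quad v_0\ne0 .$$
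Then $h(v_0,v_0)\ge0$. By Griffiths transversality, $\frac{d}{d\tau}a(b(\tau))\in F^{n-1}_{b(\tau)}$. Dividing by $k\tau^{k-1}$ and letting $\tau\to0$, we get $v_0\in F_0^{n-1}$. As $v_0\perp F^n_0$, the class $v_0$ has type $(n-1,1)$. It is primitive, because $[\omega]\wedge a(b)=0$ for all $b$. The Hodge--Riemann relations give $h(v_0,v_0)<0$, and this contradiction proves the claim.

By Kuranishi's theorem, every complex structure in a small $C^\infty$-open neighbourhood of $J$ has the form $f^*J_b$, with $f$ isotopic to the identity and $b$ in the range of the claim. Let $\mathcal U$ be the orbit of this neighbourhood under the diffeomorphisms isotopic to the identity. For each $J'\in\mathcal U$, the classes of holomorphic $n$-forms fill one of these spaces $F^n_b$. If $J'\neq J$ had a Hermitian metric in common with $J$, Proposition~\ref{definite} would give $h(v(b),v(b))>0$, since $v(b)=a(b)-a_0$. This contradicts the claim.
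\end{proof}

For strongly rigid manifolds no smallness is needed.

\begin{cor}
Let $(M,J)$ be a compact quotient of the unit ball in $\mathbb C^n$, $n\ge2$, and let $g$ be any $J$-Hermitian metric. Then $\pm J$ are the only $g$-orthogonal complex structures which admit a K\"ahler metric.
\end{cor}

\begin{proof}
Let $J'$ be such a structure. By Siu's strong rigidity theorem~\cite{Siu}, after changing the sign of $J'$ if necessary, $J'=f^*J$ for a diffeomorphism $f$ homotopic to the identity. This property passes to finite covers. Along a suitable tower of finite covers, the Betti numbers $b_p$ with $p\ne n$ grow sublinearly in the degree~\cite{DW}, while $\chi(K)$ is a positive multiple of the degree by Hirzebruch proportionality. We may therefore assume that $H^0(K)\ne0$. The holomorphic $n$-forms of $J$ and $J'$ span the same non-zero subspace of $H^n(M,\mathbb C)$, so $J'=J$ by Proposition~\ref{definite}.
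\end{proof}

Products of curves show that manifolds of general type can carry non-trivial bi-Hermitian structures with $[J_+,J_-]=0$. This leaves the following problem, which we cannot settle for $n\ge3$.

\begin{question}
Let $X$ be a compact K\"ahler manifold with $\kappa(X)\ge n-1$. Do $J_+$ and $J_-$ commute for every bi-Hermitian structure on $X$?
\end{question}

\section{Examples}\label{examples}

The product of a K3 surface with an $(n-2)$-fold of general type has $\kappa=n-2$, and the twistor family of the first factor gives it a bi-Hermitian deformation. So Theorem~\ref{iitaka} is sharp.

\vspace{0.2cm}
Next we show that the deformations in Theorem~\ref{main}(i) need not be generalized K\"ahler. Let $A$ be a flat real $4$-torus with hyperk\"ahler triple $I,I',I''$, and put $I_t=\cos t\,I+\sin t\,I'$. On $X=A\times A$ take $J=I\oplus I$. For any smooth map $v\colon A\to\mathbb R^4$, let
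$$J_t=f_t^*(I_t\oplus I_{2t}),\qquad f_t(x,y)=(x,y+t^2v(x)).$$
The endomorphism $R=-\frac12(JJ_t+J_tJ)$ commutes with $J$ and $J_t$. It is block triangular, with diagonal blocks $\cos t$ and $\cos2t$. Its off-diagonal block is $-\frac12t^2\ell_t(dv)$, where
$$\ell_t(C)=I(I_{2t}C-CI_t)+(I_{2t}C-CI_t)I,\qquad C\in\operatorname{End}(\mathbb R^4).$$
Note that $\ell_0=0$ and $\tr\ell_t=16(\cos t-\cos2t)$. For small $t\ne0$, the eigenbundles of $R$ are the vertical bundle $V$ of the first projection, and the graph $H_t$ of
$$\frac{-t^2\,\ell_t(dv)}{2(\cos t-\cos2t)}=O(t).$$
Declare them orthogonal and give each the metric of $A$. The resulting metric $g_t$ is Hermitian for $J$ and $J_t$, and tends to the flat metric as $t\to0$.

Suppose that $(J,J_t)$ is generalized K\"ahler for some metric. The tensor $Q$ in \eqref{Q} is then non-degenerate, and it is translation invariant because it is the real part of a holomorphic bivector~\cite{Hit1}. As $R$ is self-adjoint and commutes with $[J,J_t]$, the bundle $H_t$ is the $Q^{-1}$-orthogonal complement of $V$. So $H_t$ is translation invariant, and $\ell_t(dv)$ is constant. As $\ell_t\ne0$, this fails as soon as the values of $dv$ affinely span $\operatorname{End}(\mathbb R^4)$.

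\vspace{0.2cm}
Finally, neither hypothesis of Theorem~\ref{main} can be dropped. Let $S$ be a K3 surface with a hyperk\"ahler metric and twistor family $I_t$. Take a principal $G$-bundle on $S$ with an anti-self-dual connection, where the compact group $G$ acts by holomorphic isometries on a compact curve $Y$. Let $p\colon X\to S$ be the associated bundle with fibre $Y$. The curvature has type $(1,1)$ for every $I_t$, so the structures $I_t\oplus J_Y$ on $X$ are integrable. They are orthogonal for the submersion metric, and thus form a bi-Hermitian deformation. There is an exact sequence
$$0\to T_{X/S}\otimes p^*T_S\to\Lambda^2T_X\to p^*\Lambda^2T_S\cong\cO_X\to0 .$$
A holomorphic bivector with non-zero image in $\cO_X$ gives a holomorphic splitting of $T_X\to p^*T_S$. In each of the following two cases the left-hand term has no sections and there is no splitting, so that $H^0(X,\Lambda^2T_X)=0$.

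\begin{enumerate}
\item[$\bullet$] Let $X=\mathbb P(T_S)$, with the Levi-Civita connection. This is a K\"ahler threefold with $\kappa=-\infty$. Sections of the left-hand term are sections of $\operatorname{End}_0T_S\otimes T_S$. They are parallel by Bochner's argument, and vanish because the holonomy group $SU(2)$ contains $-1$. A splitting would give a holomorphic connection on $\operatorname{End}_0T_S$, which is impossible as $c_2(\operatorname{End}_0T_S)=96$.

\item[$\bullet$] Let $G=Y$ be an elliptic curve, and choose the metric and the bundle so that the curvature is non-zero, as in \cite{GP}. Then $X$ is a non-K\"ahler threefold with trivial canonical bundle. The left-hand term is $p^*T_S$, which has no sections. A splitting, averaged over $G$, would be a holomorphic connection. The characteristic class of the bundle in $H^2(S,\mathbb C)$ would then have type $(2,0)$, whereas it is non-zero and of type $(1,1)$.
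\end{enumerate}

\appendix

\section{An obstruction on non-K\"ahler manifolds}

In Hitchin's construction~\cite{Hit2}, and in its version for Hopf surfaces~\cite{ABD}, the second complex structure is obtained from the first by a flow. The following shows, with no K\"ahler hypothesis, that a deformation of this kind which is non-zero to first order cannot exist when $K_X$ is pseudo-effective.

\begin{prop}
Let $X$ be a compact complex manifold such that $K_X$ has a singular Hermitian metric with non-negative curvature. Then the Kodaira--Spencer map $\cZ_g\to H^1(X,T_X)$ is injective for every Hermitian metric $g$.
\end{prop}

\begin{proof}
The metric on $K_X$ is a volume form $\mu=e^\psi\,i^{n^2}dz\wedge d\bar z$ with plurisubharmonic local weights $\psi$. It is bounded, and positive almost everywhere. Let $\varphi=\db V\in\cZ_g$, and put $W=\varphi(\bar V)$. If $\psi$ is smooth, a direct computation with Lie derivatives gives
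$$\tr(\varphi\bar\varphi)\,\mu-\mathcal L_W\mu+\mathcal L_{\bar V}\mathcal L_V\mu
=\big(|\partial_jV^j+\psi_jV^j|^2+\psi_{j\bar k}V^j\overline{V^k}\big)\,\mu\ \ge0 .$$
The left-hand side is a globally defined linear differential operator applied to $\mu$. By local mollification of $\psi$, it is a non-negative distribution in the singular case too. Integrating over $X$, we get $\int_X\tr(\varphi\bar\varphi)\,\mu\ge0$. By \eqref{sign}, $\varphi=0$.
\end{proof}

\end{document}
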